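# The Finite Lifetime of Prethermalization in a Coherently Split One-Dimensional Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coherently split one-dimensional Bose gas relaxes to a prethermalized state whose interference contrast looks thermal at a low effective temperature. In the Luttinger liquid this state lasts forever. We add the leading nonlinearity and dispersion, which turn each branch of sound into a Korteweg–de Vries field and preserve integrability. Within this classical-field model we prove that the prethermalized state decays completely. We obtain the weak-coupling limit of the full distribution function of the contrast throughout the decay. The temperature of a relative mode depends on wavenumber and time only through their product, and tends to the mean of the common and relative temperatures. Its initial rise follows an exact $3/2$ power law with an amplitude set by the splitting noise.

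## 1. Introduction

An isolated many-body system can settle into a state that looks thermal while it still remembers how it was prepared. How long this memory survives is a basic question of non-equilibrium physics.

Split one-dimensional (1d) Bose gases make the question concrete. Adu Smith et al. [1,2] measured full distribution functions (FDFs) of the interference contrast and found a prethermalized state at $T_{\rm eff}=g\rho/2$, as Luttinger liquid theory predicts [3]. They left open how the two halves later lose their correlations, and suggested integrability breaking as a possible cause of the slow evolution.

The late stage has been treated by resummed perturbation theory [4], by a mode-damping ansatz supported by Gross–Pitaevskii simulations [5], and by self-consistent kinetic equations [6]. These approximations predict that the common and relative temperatures equalize, at rates proportional to $|k|^{3/2}$. A density imbalance equalizes them already in the harmonic theory [7]. For a symmetric split we know of no controlled solution of the nonlinear problem.

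Here we give one in the weak-coupling limit. Section 2 defines the model, section 3 states the result, and sections 4 and 5 prove it. The model is the standard long-wave reduction of the gas. We do not prove that it approximates the quantum Hamiltonian over the times considered.

## 2. Split Bose Gases Beyond the Luttinger Liquid

### 2.1 Equations of Motion

Each gas $j=1,2$ has density $\rho$, chemical potential $\mu=g\rho=mc^2$ and healing length $\xi=\hbar/mc$. We set $k_B=1$. Density and phase are written in terms of right- and left-moving fields,
$$\delta\rho_j/\rho=u_{j+}+u_{j-},\qquad \xi\,\partial_y\phi_j=u_{j+}-u_{j-}.$$
The leading long-wave corrections to linear sound give four Korteweg–de Vries (KdV) equations [8],
$$\partial_tu_{j\pm}\pm c\left[\partial_yu_{j\pm}+\tfrac32u_{j\pm}\partial_yu_{j\pm}-\tfrac18\xi^2\partial_y^3u_{j\pm}\right]=0. \tag{1}$$
The Luttinger liquid keeps only the first term in the bracket.

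### 2.2 Initial Non-Equilibrium State

The harmonic energy is $\mu\rho\int(u_+^2+u_-^2)\,dy$, so a classical branch at temperature $T$ is white noise of variance $T/2\mu\rho$. The common fields $(u_{1\pm}+u_{2\pm})/\sqrt2$ have this form at a temperature $T_{\rm com}$.

A sudden split leaves a flat relative phase and a white density difference of variance $2\rho$, independent of the common fields. Each relative field $(u_{1\pm}-u_{2\pm})/\sqrt2$ is then white noise at $T_{\rm eff}=\mu/2$. We assume $T_{\rm com}>T_{\rm eff}$.

Thus $u_{1\pm}$ and $u_{2\pm}$ are white noises with temperature $\bar T$ and correlation coefficient $r$, where
$$\bar T=\frac{T_{\rm com}+T_{\rm eff}}2,\qquad r=\frac{T_{\rm com}-T_{\rm eff}}{T_{\rm com}+T_{\rm eff}}\in(0,1).$$
The initial correlation between opposite directions will drop out.

### 2.3 Scales and Full Distribution Functions

Define
$$\epsilon=\frac{\bar T}{\mu\rho\xi},\qquad a=\xi\epsilon^{-1/3},\qquad \lambda=\frac{\hbar^2\rho}{m\bar T}=\frac\xi\epsilon,\qquad t_*=\frac{8\xi}{c}\,\epsilon^{-5/3}. \tag{2}$$
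Weak coupling at fixed $\bar T/\mu$ means $\epsilon\to0$. Then $a\gg\xi$ and $\hbar c/a\ll T_{\rm eff}$, which motivates both the long-wave expansion and the use of classical fields.

Put $x=\mp(y\mp ct)/a$ and $q=2(a/\xi)^2u_\pm$, and measure time in units of $8\lambda/c$. Each field then satisfies
$$\partial_tq=-q'''+6qq',\qquad \langle q(x)q(x')\rangle=2\delta(x-x'). \tag{3}$$
In these units both $\lambda$ and $t_*$ equal $R=\epsilon^{-2/3}$.

We work on a ring of length $\ell$. There the KdV flow extends continuously to $H^{s}$ for $s\ge-1$ [9] and preserves white noise of any variance [10]. (An independent Gaussian mean only adds a translation.) We always take $\ell\to\infty$ first and then $R\to\infty$.

The FDF is the probability distribution of the contrast
$$C(L)=\Big|L^{-1}\int_0^Le^{i\phi(y)}dy\Big|,\qquad \phi=\phi_1-\phi_2 .$$

## 3. Decay of the Prethermalized State

The explicit formulas involve the Airy function. Let
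$$w(z)=\partial_z\log{\rm Ai}(e^{-i\pi/3}z),\qquad w(E)=-\gamma(E)+i\pi N(E)\quad(E\in\mathbb R),$$
and
$$v(E)=-4E-\frac2{\gamma(E)},\qquad d\nu=16\gamma^3N\,dE,\qquad S(s)=\int e^{isv}\,d\nu. \tag{4}$$

**Theorem.** *In the model of section 2 there is an even continuous function $\mathcal T(s)$ with the following properties.*

*(i) At time $\tau t_*$, with $\tau>0$ fixed and $\epsilon\to0$, the increments of the relative phase converge in finite-dimensional law to those of a centred Gaussian process with*
$$\big\langle[\phi(\lambda Y+\lambda Y')-\phi(\lambda Y')]^2\big\rangle=\frac2\pi\int_{-\infty}^\infty\frac{1-\cos kY}{k^2}\,\frac{\mathcal T(k\tau)}{\bar T}\,dk. \tag{5}$$
*For each fixed $L/\lambda$, the FDF converges to the FDF of this process.*

*(ii) There is a probability distribution $p_n(s)$, $n\ge1$, independent of both temperatures and with $p_1=|S|^2$, such that*
$$\mathcal T(s)=\bar T\Big[1-\sum_{n\ge1}p_n(s)\,r^n\Big]. \tag{6}$$
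*In particular,*
$$rT_{\rm eff}\,(1-|S|^2)\le\mathcal T-T_{\rm eff}\le r\bar T\,(1-|S|^2).$$

*(iii) $\mathcal T(s)\to\bar T$ as $|s|\to\infty$.*

*(iv) As $s\to0$,*
$$\mathcal T(s)=T_{\rm eff}\Big[1+8\sqrt{6/\pi}\;r\,|s|^{3/2}+o(|s|^{3/2})\Big]. \tag{7}$$

A constant $\mathcal T$ in (5) gives the Brownian phase of two independent gases in equilibrium at that temperature. As $\tau\to0$ we therefore recover the prethermalized FDF of [1]. As $\tau\to\infty$ the FDF becomes the thermal one at $\bar T$. For $L\sim\lambda$ the lifetime is of order $t_*$.

## 4. Spectral Description of a Single Gas

The pair of gases is not stationary, but each gas is. We use this to express the evolved field of one gas through its own initial data. The outcome has the form predicted by linearized generalized hydrodynamics [11], which has been proved for the Toda lattice by other methods [12]. We derive the version needed in section 5.

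### 4.1 Weyl Functions

Let $q$ be white noise on the line and $z=E+i\eta$ with $\eta>0$. Let $\psi_\pm$ solve $-\psi''+q\psi=z\psi$ and decay at $\pm\infty$. Define
$$m_\pm=\frac{\psi_\pm'}{\psi_\pm},\quad G=\frac1{m_--m_+},\quad I(x)=\int_x^\infty|\psi_+|^2,\quad \alpha={\rm Im}\,G,\quad \beta=\frac{|\psi_+|^2}{I}=\frac{\eta}{{\rm Im}\,m_+}.$$
Here $G(x)$ is the diagonal of the Green function $G(x,y)$. The Riccati equation $m_\pm'=q-z-m_\pm^2$ gives
$$G'=G(m_++m_-),\qquad \partial_zm_+=G+(G\,\partial_zm_+)',\qquad \beta=-2\,{\rm Re}\,m_++(\log\beta)'. \tag{8}$$

It is known that $\langle m_+\rangle=w(z)$, so that $\gamma>0$ is the Lyapunov exponent and $N$ the integrated density of states [13]. By (8), $\langle G\rangle=w'$ and $\langle\beta\rangle=-2\,{\rm Re}\,w$. The Airy equation gives $w'=-z-w^2$, hence $N'=2\gamma N$.

In the closed upper half-plane, $w$ is analytic and has the differentiable expansion $w=i\sqrt z-1/(4z)+O(|z|^{-5/2})$. As $E\to-\infty$, $N$ decays faster than exponentially.

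Let $m_\pm^{(d)}(x)$, $d\ge1$, solve the Riccati equation with the value $\pm i$ at $x\pm d$.

**Lemma 1.** *Let $z$ range over a bounded subset of the upper half-plane. There is a stationary field $Q_x$ with all moments finite such that $\beta\le Q_x$ and $|m_\pm|,|G|\le Q_x/\eta$. This also holds for the truncated functions, and uniformly for weaker noise. Moreover,*
$$\|m_\pm-m_\pm^{(d)}\|_{L^n}\le C_n\,\eta^{-1}e^{-c_nd}\qquad(n<\infty). \tag{9}$$

*Proof.* Let $B'=q$, $B(x)=0$ and $M=1+\sup_{|y-x|\le1}|B(y)|$. The pair $(\psi,\psi'-B\psi)$ solves a linear system with matrix $\begin{pmatrix}B&1\\-B^2-z&-B\end{pmatrix}$. On an interval of length a small multiple of $1/M$, this system is a small perturbation of $\psi''=0$. Hence, with $Q_x=CM^3$,
$$|\psi(x)|^2+|\psi'(x)|^2\le Q_x\int_x^{x+1}|\psi|^2, \tag{10}$$
and likewise to the left. Thus $1+|m_\pm|^2\le Q_x|{\rm Im}\,m_\pm|/\eta$, which gives the pointwise bounds.

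Both $m_+(0)$ and $m_+^{(d)}(0)$ lie in the Weyl disc of diameter $1/(\eta Z_d)$. Here $Z_d=\int_0^d|\varphi|^2$, and $\varphi$ is the solution with $\varphi(0)=0$, $\varphi'(0)=1$. By Hölder's inequality it suffices to show $\langle Z_d^{-\theta}\rangle\le Ce^{-c'd}$ for some $\theta,c'>0$.

For $\eta\ge\eta_0$, combine $\eta Z_d=|{\rm Im}\,\bar\varphi\varphi'(d)|$ with (10). This gives $Z_{d+1}\ge(1+\eta/Q_d)Z_d$, and alternate factors are independent.

For real $z$, the transfer matrices $T_n$ are products of i.i.d. matrices with a density on ${\rm SL}(2,\mathbb R)$. Furstenberg's theorem gives $n^{-1}\langle\log|T_ne|\rangle\to\gamma>0$ uniformly in unit vectors $e$ [14]. Complex $e$ are covered by separating real and imaginary parts. So for some $n$ and small $\theta$ we have $\sup_e\langle|T_ne|^{-\theta}\rangle<1$. This persists for nearby complex $z$ and iterates by independence. Compactness in $E$ and (10) finish the proof. ∎

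### 4.2 Fluctuation Fields

Call a stationary field $A(x)$ *quasi-local* if functions of the noise in $[x-d,x+d]$ approximate it in every $L^n$ with an error exponentially small in $d$. Polynomials in $m_\pm$, $G$, $\beta$ and their conjugates are quasi-local by Lemma 1.

Let $\mathcal H$ be the Hilbert space obtained from
$$(A,A')=\int{\rm Cov}\big(\overline{A(x)},A'(0)\big)\,dx,$$
with norm $\|\cdot\|$. Constants and $x$-derivatives vanish in $\mathcal H$, and $\|q\|^2=2$. Write
$$A_\tau(f)=R^{-1/2}\int f(x/R)\,[A(x,R\tau)-\langle A\rangle]\,dx .$$

We use four standard facts.

* **Central limit theorem.** By finite-range approximation, the variables $A_0(f)$ become jointly Gaussian as $R\to\infty$, with covariance $(A,A')\int\bar ff'$.
* **Range.** A field of range $d$ satisfies $\|A\|\le2\sqrt d\,\|A\|_{L^2}$. Summing (9) from $d\sim\log(1/\eta)$ onwards gives, for the polynomials above and small $\eta$,
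$$\|A\|\le C\sqrt{\log(1/\eta)}\,\big(\|A\|_{L^2}+\eta\big). \tag{11}$$
* **Wiener chaos.** The projections $P_n$ onto the $n$-th Wiener chaos are orthogonal projections on $\mathcal H$, and the range of $P_1$ is spanned by $q$. If $A$ and $A'$ are evaluated on two noises with correlation $r$, Mehler's formula replaces $(A,A')$ by $\sum_nr^n(A,P_nA')$.
* **Boundary values.** An analytic $\mathcal H$-valued function bounded by $M({\rm Im}\,\zeta)^{-n}$ has distributional boundary values. Their pairing with a test function $h$ of fixed support is at most $CM\|h\|_{C^{n+1}}$ [15].

Let $W(z)\in\mathcal H$ be the class of $m_+$. It is analytic, with $\|W\|\le C/\eta$ on bounded sets.

**Lemma 2.** *We have $P_1W=-w'q$. For $\Lambda\ge1$, bounded $\zeta$ and $n=2,3$,*
$$\|P_{\ge n}W(\Lambda\zeta)\|\le C\Lambda^{(1-3n)/4}({\rm Im}\,\zeta)^{-n}. \tag{12}$$

*Proof.* We have $\delta\!\int\! m_+/\delta q(x)=-G(x)$, and averaging gives $P_1W$.

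Rescaling $x$ by $\sqrt\Lambda$ extracts a factor $\Lambda^{1/4}$ from the norm. It replaces $z$ by $\zeta$ and the noise variance by $\sigma^2=2\Lambda^{-3/2}$. Put $\eta={\rm Im}\,\zeta$.

The chaos expansion bounds $\|P_{\ge n}W\|^2$ by $\sigma^{2n}$ times the mean squared norm, per unit length, of the $n$-th functional derivative of $\int m_+$. Up to constants, these derivatives are $G(x_1,x_2)^2$ and $G(x_1,x_2)G(x_2,x_3)G(x_3,x_1)$. By Lemma 1 and (10),
$$\int|G(x,y)|^2dy=\alpha(x)/\eta\le Q_x/\eta^2,\qquad |G(x,y)|^2\le Q_xQ_y/\eta^2 .$$
By symmetry and stationarity we may assume that $x_1$ carries the largest $Q$, at the cost of a factor $n$. Bound one Green function pointwise, choosing $G(x_2,x_3)$ when $n=3$, and integrate the others. The result is $C\sigma^{2n}\eta^{-2n}$. ∎

### 4.3 Transport of the Normal Modes

Define
$$\Xi(z)=\alpha-\frac{\langle\alpha\rangle}{\langle\beta\rangle}\beta .$$
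By (8), its class in $\mathcal H$ is
$$\Xi={\rm Im}\,W'-\frac{{\rm Im}\,w'}{{\rm Re}\,w}\,{\rm Re}\,W. \tag{13}$$

**Lemma 3.** *For bounded $E$, fixed $\tau$, $f\in C_c^\infty$ and small $\eta$,*
$$\limsup_{R\to\infty}\,\limsup_{\ell\to\infty}\big\|\Xi_\tau(f)-\Xi_0\big(f(\cdot+v(E)\tau)\big)\big\|_{L^2}\le C\eta^{1/5}.$$

*Proof.* We use Green function conservation laws, as in [16], and a point-splitting argument modelled on the factorization of the $T\bar T$ operator [17].

*Conservation laws.* For smooth periodic $q$, the Floquet solutions evolve by $\partial_t\psi=(2q+4z)\psi'-q'\psi$. A product of solutions with parameters $z_1,z_2$ therefore obeys
$$\partial_t(\psi_1\psi_2)=\partial_x\big[(4z_1+4z_2-2q)\psi_1\psi_2+4\psi_1'\psi_2'\big].$$
Applied to $\psi_+\psi_-$ and $|\psi_+|^2$, this gives $\partial_t\alpha=\partial_xj_\alpha$, $\partial_x\log I=-\beta$ and $\partial_t\log I=-j_\beta$, where
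$$j_\alpha={\rm Im}\,[G(8z-2q+4m_+m_-)],\qquad j_\beta=\beta\,(8E-2q+4|m_+|^2).$$
Since $Gm_+m_-=m_++Gm_+^2$, we have
$${\rm Im}(Gm_+m_-)-|m_+|^2\alpha={\rm Im}\,m_+\;{\rm Re}\,G',$$
and therefore
$$\beta j_\alpha-\alpha j_\beta=8\eta\beta\,{\rm Re}\,G+4\eta\,\partial_x{\rm Re}\,G .$$

Let $K$ be a smooth, compactly supported probability density dilated to width $D$. The field $U=\log I-K*\log I$ is a local linear functional of $\beta$. Computing $\partial_t(U\alpha)-\partial_x(Uj_\alpha)$ gives
$$(K*\beta)j_\alpha-(K*j_\beta)\alpha=8\eta\beta\,{\rm Re}\,G-\partial_t(U\alpha)+\partial_x\big(Uj_\alpha+4\eta\,{\rm Re}\,G\big). \tag{14}$$

*Rough data.* The explicit factors of $q$ are removed by
$$qG=(m_+G)'+G(z-m_+m_-),\qquad q\beta=(\beta\,{\rm Re}\,m_+)'+\beta(E-|m_+|^2-\beta\,{\rm Re}\,m_+).$$
All identities then involve only polynomials in $m_\pm,G,\beta,U$, their conjugates and convolutions, and distributional derivatives of these.

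Approximate a white-noise solution by smooth ones in $H^s$, with $s$ just below $-1/2$. The local primitives $B$ converge in a high $L^n$, and $m_\pm-B$, $G$ and $\beta$ converge uniformly. So the identities pass to the limit. Lemma 1 holds on the ring for $d<\ell/2$, so equal-time moments converge to their values on the line.

*Linearization.* Expand the left side of (14) about the means. A product $(K*\delta A)\,\delta A'$ of centred quasi-local fields has $\mathcal H$-norm $O(D^{-1/2})$. Indeed, its pair contractions contribute $O(\int K^2)=O(D^{-1})$ to the squared norm, and the summable fourth cumulant contributes $O(D^{-2})$. The left side is thus
$$\langle\beta\rangle j_\alpha+\langle j_\alpha\rangle\beta-\langle j_\beta\rangle\alpha-\langle\alpha\rangle j_\beta+O(D^{-1/2}).$$
Averaging (14) and letting $D\to\infty$ gives $\langle\beta\rangle\langle j_\alpha\rangle-\langle\alpha\rangle\langle j_\beta\rangle=8\eta\langle\beta\,{\rm Re}\,G\rangle$.

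Let $J=j_\alpha-\langle\alpha\rangle j_\beta/\langle\beta\rangle$, so that $\partial_t\Xi=\partial_xJ$, and put $v_\eta=-\langle j_\beta\rangle/\langle\beta\rangle$. Modulo constants and $x$-derivatives,
$$\langle\beta\rangle(J+v_\eta\Xi)=8\eta\Big[\beta\,{\rm Re}\,G-\frac{\langle\beta\,{\rm Re}\,G\rangle}{\langle\beta\rangle}\beta\Big]-\partial_t(U\alpha)+O(D^{-1/2}). \tag{15}$$

*The velocity.* From $I=|\psi_+|^2/\beta$ and stationarity,
$$\langle j_\beta\rangle=-2\,{\rm Re}\,\langle(2q+4z)m_+\rangle,\qquad qm_+=(m_+^2/2)'+m_+^3+zm_+ .$$
Towards the left, $m_+$ is a stationary diffusion with drift $m_+^2+z$ and noise variance 2. Itô's formula for $m_+^2/2$ gives $\langle m_+^3+zm_+\rangle=-1$. Hence $\langle j_\beta\rangle=4-8\,{\rm Re}(zw)$ and $v_\eta=v(E)+O(\eta)$.

*The error.* We have $|G|^2\le\alpha\beta/\eta$, and $\langle\alpha\rangle={\rm Im}\,w'$ is bounded. By Lemma 1,
$$\langle(\eta\beta\,{\rm Re}\,G)^2\rangle\le\eta\langle\alpha\rangle^{1/2}\langle\beta^6\alpha\rangle^{1/2}\le C\eta^{1/2},\qquad \langle\alpha^2\rangle\le C\eta^{-3/2}.$$
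By (11), the first term on the right of (15) and $(v_\eta-v)\Xi$ both have norm $O(\eta^{1/5})$.

Finally, the difference in the lemma equals
$$-\int_0^\tau(J+v\Xi)_{\tau'}\big(f'(\cdot+v(\tau-\tau'))\big)\,d\tau'.$$
Insert (15). After integration by parts, the time and space derivatives contribute $O(1/R)$. By stationarity the rest is bounded by its equal-time norm. Let $R\to\infty$ and then $D\to\infty$. ∎

### 4.4 Evolution of the Sound Field

For $h\in C_c^\infty$, the limit
$$\Xi[h]=\lim_{\eta\to0}\int h(E)\,\Xi(E+i\eta)\,dE$$
exists in $\mathcal H$ by (13). Let $\chi_\Lambda(E)=\chi(E/\Lambda)$ be a smooth cutoff equal to 1 near the origin, and set
$$\kappa=-4\gamma/\pi,\qquad \Phi_s^\Lambda=\Xi[\chi_\Lambda\kappa e^{isv}].$$

**Lemma 4.** *As $\Lambda\to\infty$, $\Phi^\Lambda_s$ converges uniformly in $s$ to a continuous family $\Phi_s$, with*
$$\Phi_0=q,\qquad P_1\Phi_s=S(s)q,\qquad (\Phi_s,\Phi_{s'})=2S(s'-s).$$
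*For $f\in C_c^\infty$, the initial-time variable*
$$X=\int\chi_\Lambda(E)\kappa(E)\;\Xi(E+i\eta)_0\big(f(\cdot+v(E)\tau)\big)\,dE \tag{16}$$
*approximates $q_\tau(f)$ in $L^2$, in the successive limits $\ell\to\infty$, $R\to\infty$, $\eta\to0$, $\Lambda\to\infty$.*

*Proof.* Lemma 2, (13) and $N'=2\gamma N$ give $P_1\Xi[\kappa h]=q\int h\,d\nu$. The measure $\nu$ has mass
$$8\int\gamma^2N'\,dE=-8\int\gamma'N'\,dE=\frac4\pi\,{\rm Im}\int w'^2\,dE=1 .$$
The last step closes the contour in the upper half-plane, where $w'^2\sim-1/(4z)$. Hence $P_1\Phi_0^\Lambda\to q$.

Integration by parts in (13) gives
$$\Phi_0^\Lambda=-\frac4\pi\int\big[\chi_\Lambda\,{\rm Im}(w'W)+\chi_\Lambda'\,{\rm Re}\,w\;{\rm Im}\,W\big]\,dE .$$
Substitute $E=\Lambda\zeta$ and use (12) with $n=2$, the expansion of $w$, and the boundary-value bound. Both terms give $\|P_{\ge2}\Phi_0^\Lambda\|=O(\Lambda^{-3/4})$. Thus $\Phi_0^\Lambda\to q$. Stationarity and Lemma 3 now give the claim about (16).

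Equal-time covariances at times 0 and $\tau$ agree. By Lemma 3,
$$\int|\hat f(k)|^2\big(\Xi[h_1e^{ik\tau v}],\Xi[h_2e^{ik\tau v}]\big)\,dk=\big(\Xi[h_1],\Xi[h_2]\big)\int|\hat f|^2dk$$
for every complex $f\in C_c^\infty$. The inner product on the left is continuous and polynomially bounded in $k$, so it is constant. Hence $\|\Phi_s^\Lambda-\Phi_s^{\Lambda'}\|$ does not depend on $s$, which gives uniform convergence. Also $(\Phi_s,\Phi_{s'})=(q,\Phi_{s'-s})=2S(s'-s)$. ∎

## 5. Loss of Memory Between the Two Gases

The correlation of the two gases measures how sensitive the evolved field is to a perturbation of its initial noise. As in the theory of noise sensitivity [18], it is determined by the chaos weights
$$p_n(s)=\tfrac12\|P_n\Phi_s\|^2 .$$
By Lemma 4 they sum to 1 and $p_1=|S|^2$. They are even because $\Phi_{-s}=\overline{\Phi_s}$. We define $\mathcal T$ by (6). The inequalities in (ii) follow from
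$$rp_1\le\sum_np_nr^n\le rp_1+r^2(1-p_1),\qquad T_{\rm eff}=(1-r)\bar T .$$

### 5.1 Dynamics of the FDFs

The approximation (16) uses only the law of one field, so it applies to all four fields at once. The approximants obey the central limit theorem jointly. For two co-moving fields and real $f$, Mehler's formula gives
$$\big\langle q_{1,\tau}(f)\,q_{2,\tau}(f)\big\rangle\to2\int\frac{dk}{2\pi}\,|\hat f(k)|^2\sum_np_n(k\tau)\,r^n. \tag{17}$$
Each field is white noise at every time, so the joint Gaussian limit extends by isometry to all $f\in L^2$.

In the variables of section 2.3,
$$\phi(\lambda Y)-\phi(0)=\tfrac12\sum_\pm\pm\big[q_{1\pm,\tau}(f_\pm)-q_{2\pm,\tau}(f_\pm)\big],$$
where $f_\pm$ are indicators of intervals of length $Y$. The approximants for the two directions depend on initial data in regions of size $O(\lambda)$, separated by $2ct=16R\tau\lambda$. They are therefore asymptotically independent. Inserting $|\hat f_\pm|^2=2(1-\cos kY)/k^2$ into (17) gives (5).

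Each moment of $C^2$ is an integral, over a bounded domain, of characteristic functions of phase increments. The moments converge by dominated convergence. Since $0\le C\le1$, the FDF converges. This proves (i) and (ii).

### 5.2 Long-Term Evolution

We show that $p_n(s)\to0$ for every fixed $n$. The idea is that a change of spectral parameter is a shift of the noise, and a fixed chaos responds smoothly to such shifts.

Write $m_+(0)=\sum_{d\ge1}A_d$, with $A_1=m_+^{(1)}$ and $A_d=m_+^{(d)}-m_+^{(d-1)}$. The term $A_d$ depends only on $q-z$ in $[0,d]$. So $\partial_E$ acts on it as minus the derivative with respect to the noise in the direction $\mathbf 1_{[0,d]}$. This is an annihilation operator, which lowers the chaos order by one. Consequently
$$\|\partial_E^jP_nA_d\|_{L^2}\le\Big(\frac{(n+j)!}{n!}\Big)^{1/2}\Big(\frac d2\Big)^{j/2}\|A_d\|_{L^2}.$$
The range bound and (9) give, for bounded $z$,
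$$\|\partial_z^jP_nW(z)\|\le C_{n,j}\,\eta^{-1}\sum_dd^{(j+1)/2}e^{-c_2d}\le C'_{n,j}\,\eta^{-1}. \tag{18}$$

The power of $\eta$ does not grow with $j$. Taking $j=3$ and integrating in $\eta$ shows that $P_nW$ and $P_nW'$ extend continuously to the real axis. Thus $P_n\Xi(E)$ is a continuous $\mathcal H$-valued function, and
$$P_n\Phi_s^\Lambda=\int\chi_\Lambda\kappa\,e^{isv(E)}P_n\Xi(E)\,dE .$$

The velocity $v$ is analytic and not constant, so the integral tends to zero by the Riemann–Lebesgue lemma. Since $\Phi^\Lambda_s\to\Phi_s$ uniformly in $s$, we obtain $p_n(s)\to0$. Dominated convergence in (6) proves (iii).

### 5.3 Onset of the Decay

As $E\to+\infty$ we have $v\sim-12E$ and $d\nu\sim E^{-5/2}dE/4\pi$. The first moment of $v$ is finite, so $|1-S|^2=O(s^2)$. Therefore
$$1-p_1\sim2(1-{\rm Re}\,S)\sim\frac1{2\pi}\int_0^\infty\frac{1-\cos12Es}{E^{5/2}}\,dE=8\sqrt{6/\pi}\,|s|^{3/2}. \tag{19}$$

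It remains to show that this weight lies in the second chaos. Take $s>0$ and $\delta>0$, and choose $H\in C_c^\infty((-\infty,0))$ with
$$\int_{-\infty}^0|e^{iu}-1-H(u)|^2\,|u|^{-5/2}du\le\delta .$$
By Lemma 4, the map $e^{isv}\mapsto\Phi_s/\sqrt2$ extends to an isometry from the closed span of these functions in $L^2(\nu)$. By Fourier superposition it sends $H(sv)$ to $\Xi[\kappa H(sv)]/\sqrt2$. Hence, for small $s$,
$$\|\Phi_s-q-\Xi[\kappa H(sv)]\|^2\le C\delta s^{3/2}+O(s^2).$$

The function $H(sv(E))$ is supported at energies of order $\Lambda=1/s$ and is smooth on that scale. On the real axis $\Xi={\rm Im}\,W'+2\pi N\,{\rm Re}\,W$. On the support, $\kappa=O(\Lambda^{-1})$ and $\kappa N=O(\Lambda^{-1/2})$. The bound (12) with $n=3$ then gives
$$\|P_{\ge3}\,\Xi[\kappa H(sv)]\|=O(\Lambda\cdot\Lambda^{-1/2}\cdot\Lambda^{-2})=O(s^{3/2}).$$
As $\delta$ is arbitrary, $\sum_{n\ge3}p_n=o(s^{3/2})$. Equation (6) becomes
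$$\mathcal T=T_{\rm eff}\,[1+r(1-p_1)]+o(s^{3/2}),$$
and (19) proves (iv). ∎

## 6. A Thermal Contrast Without Thermalization

The late FDF is thermal although every KdV charge of each gas is conserved. The charges of the two gases stay correlated, as $\mathcal T(0)=T_{\rm eff}$ illustrates. At nonzero wavenumber, however, the sound field spreads over normal modes with different velocities, and the correlation cancels between them.

This loss of memory does not follow from mixing of a single flow, which is treated in [19]. The linearized KdV flow also mixes white noise, yet it keeps the correlation $r$ forever.

The final temperature $\bar T$ agrees with [4–6], but the approach to it differs in two ways.

* **Scaling.** Reference [5] uses $T_k=\bar T-(\bar T-T_{\rm eff})e^{-\Gamma_kt}$ with $\Gamma_k\sim c\sqrt{\epsilon\xi}\,|k|^{3/2}$. This gives a crossover length growing as $t^{2/3}$ and a lifetime of order $(\xi/c)\epsilon^{-2}$. In the limit solved here the crossover length grows linearly in time, and the lifetime is shorter by a factor of order $\epsilon^{1/3}$.
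* **Amplitude.** In that ansatz the initial heating is proportional to $r\bar T$, whereas (7) is proportional to $rT_{\rm eff}$. The proof never uses the value $T_{\rm eff}=\mu/2$. At fixed $\bar T$, the initial heating therefore vanishes with the splitting noise.

Up to numerical factors the two rates coincide at $ka\sim1$, and the theorem concerns $ka\to0$. Recent measurements in a quasi-1d box find $|k|^{3/2}$ damping of driven phonons [20]. We do not claim that the asymptotic regime describes those data.

For an estimate, take the long-time run of [1], with $\rho=38\,\mu{\rm m}^{-1}$ and $\omega_\perp=2\pi\times1.4$ kHz, and approximate $T_{\rm com}$ by the initial 78 nK. Then $T_{\rm eff}\approx14$ nK, $\bar T\approx46$ nK, $\epsilon\approx0.1$ and $t_*\approx110$ ms. The correction in (7) is of order one at $s\approx0.2$, which a mode of wavelength 40 μm reaches after about 30 ms.

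The predicted total rise of about 30 nK is comparable to the drift of 0.14 nK/ms observed over nearly 200 ms. That drift was also compatible with technical heating, and the trap and finite $\epsilon$ limit this comparison to orders of magnitude. The mechanisms can be distinguished in principle: by (5), the intrinsic rise depends on $t/L$ and saturates at $\bar T$.

## 7. Conclusion

We have shown that the leading nonlinearity and dispersion of sound end the prethermalized state of a symmetrically split Bose gas, without breaking integrability. Within the KdV model the limiting FDF passes from the prethermalized form to the thermal form at $(T_{\rm com}+T_{\rm eff})/2$ on the time scale $t_*$. The crossover is described by one scaling function, with explicit bounds and an exact onset.

A closed form for the weights $p_n$ with $n\ge2$ remains open, as does a derivation of (1) from the quantum gas up to times of order $t_*$.

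## References

[1] D. Adu Smith et al., New J. Phys. **15**, 075011 (2013), arXiv:1212.4645.

[2] M. Gring et al., Science **337**, 1318 (2012).

[3] T. Kitagawa, A. Imambekov, J. Schmiedmayer and E. Demler, New J. Phys. **13**, 073018 (2011).

[4] A. A. Burkov, M. D. Lukin and E. Demler, Phys. Rev. Lett. **98**, 200404 (2007).

[5] H.-P. Stimming, N. J. Mauser, J. Schmiedmayer and I. E. Mazets, Phys. Rev. A **83**, 023618 (2011); I. E. Mazets and J. Schmiedmayer, arXiv:0806.4431.

[6] S. Huber, M. Buchhold, J. Schmiedmayer and S. Diehl, arXiv:1801.05819.

[7] T. Langen, T. Schweigler, E. Demler and J. Schmiedmayer, arXiv:1709.05994.

[8] T. Tsuzuki, J. Low Temp. Phys. **4**, 441 (1971).

[9] T. Kappeler and P. Topalov, Duke Math. J. **135**, 327 (2006).

[10] J. Quastel and B. Valkó, arXiv:math/0611152; T. Oh, arXiv:0904.2818.

[11] O. A. Castro-Alvaredo, B. Doyon and T. Yoshimura, Phys. Rev. X **6**, 041065 (2016); B. Bertini, M. Collura, J. De Nardis and M. Fagotti, Phys. Rev. Lett. **117**, 207201 (2016); B. Doyon, arXiv:1711.04568; T. Bonnemain, B. Doyon and G. A. El, arXiv:2203.08551.

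[12] A. Aggarwal and M. Nicoletti, arXiv:2604.14346.

[13] H. L. Frisch and S. P. Lloyd, Phys. Rev. **120**, 1175 (1960); B. I. Halperin, Phys. Rev. **139**, A104 (1965).

[14] P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, 1985). The negative-moment argument follows R. Carmona, A. Klein and F. Martinelli, Commun. Math. Phys. **108**, 41 (1987).

[15] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer), section 3.1.

[16] R. Killip and M. Vişan, Ann. Math. **190**, 249 (2019); R. Killip, J. Murphy and M. Vişan, arXiv:1904.11910.

[17] A. B. Zamolodchikov, arXiv:hep-th/0401146; B. Pozsgay, Y. Jiang and G. Takács, arXiv:1911.11118.

[18] I. Benjamini, G. Kalai and O. Schramm, Publ. Math. IHÉS **90**, 5 (1999); Y. Gu and T. Komorowski, arXiv:2502.04587.

[19] *Mixing of the white noise KdV flow on the line*, arXiv:2612.17147.

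[20] F. Cataldini et al., arXiv:2511.13681.
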